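# Paging with convex costs by averaging greedy over scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiplunkar, Henzinger, Kale and Vötsch proved that fractional paging with a convex objective of growth $q$ has a $(2q\ln(k+1))^q$-competitive algorithm. All their upper bounds for min-max paging rest on this theorem. We prove it, with the same constant, in under a page. The algorithm performs one minimization per request, and the analysis is the first-order optimality condition of that minimization. No dual program, differential equation or outside lemma is needed. We also give short proofs of their other bounds, and show that the resulting $O(\log n\log k)$ ratio for fractional min-max paging is tight when $n\ge(k+1)^2$.

## 1. The theorem, earlier work, and what is new

### The problem

There are $n$ pages and a cache of size $k$. Requests $p_1,\dots,p_T$ arrive online. Request $t$ creates a variable $x_t\in[0,1]$, initially $0$, which is the fraction of page $p_t$ evicted before its next request.

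Let $S_t$ contain, for each previously requested page other than $p_t$, the index of its latest request. At time $t$ the algorithm may raise the variables in $S_t$, and must ensure that

$$\sum_{i\in S_t}(1-x_i)\le k-1. \tag{1}$$

A vector in $[0,1]^T$ is *feasible* if it satisfies (1) for all $t$. This is the fractional paging program of [1], with variables indexed by time. Inequalities between vectors are coordinatewise.

**Theorem 1** (the main theorem of [1]). *Let $q\ge1$. Let $f:\mathbb R_+^T\to\mathbb R_+$ be convex and differentiable, with $f(0)=0$ and*

$$0\le\nabla f(x)\le\nabla f(x')\ \text{ whenever } x\le x',\qquad \langle\nabla f(x),x\rangle\le qf(x)\ \text{ for all }x.$$

*There is a deterministic online fractional algorithm whose final vector $\bar x$ satisfies, for every feasible $z$,*

$$f(\bar x)\le\bigl(2q\ln(k+1)\bigr)^q f(z).$$

### Earlier work

The only proof of Theorem 1 that we know of is the original one. It combines the primal-dual methods for weighted paging [2] and convex covering [3]. It evolves three families of variables by differential equations and compares them through a Fenchel dual with multipliers for the constraints $x_i\le1$. The analysis needs:

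- weak duality and monotonicity of the conjugate;
- an exponential-growth lemma and approximate dual feasibility;
- a lemma on conjugates imported from [3], followed by the optimization of a parameter;
- a perturbed starting point when $\nabla f(0)=0$, as happens for min-max paging.

Shorter arguments exist for neighbouring problems. Azar, Cohen and Panigrahi [4] treat convex covering without the constraints $x_i\le 1$, using a differential equation and a positive starting point. Kesselheim, Molinaro, Patton and Singla [5] obtain the ratio $2\ln(2k)$ for paging with linear costs, using the minimax theorem and a martingale inequality. For linear costs there are also algorithms that perform one regularized minimization per request [6].

For min-max paging, [1] gives upper bounds of $O(\log n\log k)$ (fractional), $O(k\log n\log k)$ (deterministic) and $O(\log^2n\log k)$ (randomized). Its lower bounds are $\Omega(k\log n/\log k)$ (deterministic) and $\Omega(\log n)$ (randomized).

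### What is new

Our main contribution is the algorithm and proof in Section 2. A greedy algorithm would minimize the immediate cost $F(y)$ of following a feasible point $y$. We minimize $\int_0^1F(sy)\,ds/s$ instead. The gradient at the minimizer is a vector of prices. At these prices our choice costs exactly $F(y)$, and every other feasible choice costs at least as much. The prices put on any one variable are bounded by a telescoping sum of logarithms. This replaces everything in the list above.

We borrow three ideas, and prove what we use of each.

- The integral is the potential of Aumann–Shapley prices in cost sharing [7].
- The map $y\mapsto 2y-1/k$ is used for weighted paging in [5], following [8].
- Bounding all gradients by the final one, and finishing with a tangent inequality, follows [4].

Section 2 is the entire proof of Theorem 1. Section 3 derives the min-max upper bounds. Section 4 improves both lower bounds of [1] by a factor $\log k$ when $n\ge(k+1)^2$. As in Theorem 1, our claims concern competitive ratios, not running time.

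## 2. Proof of Theorem 1

**The algorithm.** Let $x$ be the current vector when request $t$ arrives. Let $K\subseteq[0,1]^{S_t}$ be the polytope defined by (1). For $y\in\mathbb R^{S_t}$, let $u(y)$ agree with $x$ outside $S_t$, and set

$$u_i(y)=\max\bigl\{x_i,\ \min\{1,\ 2y_i-1/k\}\bigr\}\qquad(i\in S_t).$$

Define

$$F(y)=f(u(y))-f(x),\qquad G(y)=\int_0^1F(sy)\,\frac{ds}{s}.$$

> Choose $y\in K$ minimizing $G$, and move to $x'=u(y)$.

The function $F$ is Lipschitz and vanishes near $0$. It is differentiable outside finitely many hyperplanes that miss the origin, and a ray from the origin meets these in finitely many points. By dominated convergence, $G$ is differentiable, with

$$\nabla G(y)=\int_0^1\nabla F(sy)\,ds. \tag{2}$$

In particular, a minimizer exists.

**Feasibility.** Let $C=\{i\in S_t:x_i'<1\}$. If $|C|<k$, then $x'$ satisfies (1). Otherwise, since $x_i'\ge2y_i-1/k$ on $C$,

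$$\sum_{i\in C}(1-x_i')\le2\sum_{i\in C}(1-y_i)-|C|\Bigl(1-\frac1k\Bigr)\le2(k-1)-(k-1)=k-1.$$

**The cost of one request.** Fix a feasible $z$, and put $g=\nabla f(\bar x)$ and $\pi=\nabla G(y)$. By (2), $\langle\pi,y\rangle=\int_0^1\frac{d}{ds}F(sy)\,ds=F(y)$. The point $y$ minimizes $G$ over the convex set $K$, which contains the restriction of $z$ to $S_t$. Therefore

$$f(x')-f(x)=\langle\pi,y\rangle\le\sum_{i\in S_t}\pi_iz_i. \tag{3}$$

To bound $\pi_i$, note that $\partial_iF(sy)$, where it exists, vanishes unless $s$ lies in

$$I=\{s\in(0,1]:\ x_i+1/k\le 2sy_i\le x_i'+1/k\}.$$

On $I$ it is at most $2\,\partial_if(u(sy))\le2g_i$, because $u(sy)\le x'\le\bar x$. Hence

$$\pi_i\le2g_i\int_I ds\le 2g_i\int_I\frac{ds}{s}\le2g_i\ln\frac{x_i'+1/k}{x_i+1/k}. \tag{4}$$

**The total cost.** Substitute (4) into (3) and sum over all requests. The logarithms telescope. With $L=2\ln(k+1)$, we get

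$$f(\bar x)\le2\sum_ig_iz_i\ln(1+k\bar x_i)\le L\langle g,z\rangle. \tag{5}$$

Convexity, (5) and the growth condition now give

$$f(qLz)\ \ge\ f(\bar x)+qL\langle g,z\rangle-\langle g,\bar x\rangle\ \ge\ f(\bar x)+qf(\bar x)-qf(\bar x)\ =\ f(\bar x).$$

The growth condition also says that $\lambda\mapsto\lambda^{-q}f(\lambda z)$ has nonpositive derivative. Since $qL\ge1$, it follows that $f(\bar x)\le f(qLz)\le(qL)^qf(z)$. $\blacksquare$

### Remark: the original algorithm

The formal statement in [1] names a particular algorithm. That algorithm also satisfies (5), and hence the same guarantee, whenever its differential equation is well defined. The following condenses the calculations of [1, 4].

While (1) is violated, the algorithm raises each $x_i$ with $i\in C=\{i\in S_t:x_i<1\}$ at rate $(x_i+1/k)/\partial_if(x)$. At such times $\sum_Cx_i<|C|-k+1\le\sum_Cz_i$. In particular $|C|\ge k$, so $|C|/k\le|C|-k+1$. Thus

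$$\frac{df}{d\tau}=\sum_{i\in C}\Bigl(x_i+\frac1k\Bigr)\le2\sum_{i\in C}z_i\le2\sum_ig_iz_i\,\frac{d}{d\tau}\ln\Bigl(x_i+\frac1k\Bigr),$$

which integrates to (5).

## 3. Upper bounds for min-max paging

Let $c_p(x)=\sum_{t:\,p_t=p}x_t$ be the total amount of page $p$ evicted. The number of faults on $p$ lies between $c_p(x)$ and $c_p(x)+1$. Min-max paging minimizes the largest number of faults on any page, so up to an additive $1$ its objective is $\|c(x)\|_\infty$. From now on, $n>k\ge2$.

**Corollary 2.** *The following competitive ratios are achievable.*

1. *$2q\ln(k+1)$ for fractional paging with objective $\|c(x)\|_q$, for every real $q\ge1$.*
2. *$2e\ln n\,\ln(k+1)$ for fractional min-max paging.*
3. *$4k\ln n$ for deterministic integral min-max paging.*
4. *$O(\log^2n\log k)$ for randomized integral min-max paging against an oblivious adversary.*

Part 3 saves a factor $\log k$ over [1]. A bound of that order also follows from Menache and Singh's algorithm for separable convex costs [9]. Part 4 uses threshold rounding, as in [1, 10], but needs neither the discretization nor the imported lemma on resets used in [1].

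**Proof of 1 and 2.** Apply Theorem 1 to $f(x)=\sum_pc_p(x)^q$ and take $q$-th roots. For part 2, take $q=\ln n$ and use $\|c\|_\infty\le\|c\|_q\le e\|c\|_\infty$.

**Proof of 3.** In the definition of $u$, replace $2y_i-1/k$ by $2ky_i-1$. The derivation of (4) now gives

$$\pi_i\le2kg_i\ln\frac{x_i'+1}{x_i+1},$$

so the cost analysis holds with $L=2k\ln2$. Every $y\in K$ has at most $k-1$ coordinates below $1/k$, and every other coordinate gives $x_i'=1$. Hence $\lfloor x\rfloor$ is a feasible online integral solution, and it costs no more than $x$. As in part 2, its ratio is at most $eL\ln n<4k\ln n$.

**Proof of 4.** Run the algorithm of part 2, and let $M=\|c(\bar x)\|_\infty$ and $\beta=4\ln n$. Draw independent uniform thresholds $\theta_i\in(0,1)$. Call variable $i$ *marked* once $\theta_i\le\beta x_i$.

At each request, first update $x$. On a fault with a full cache, the cached pages correspond to $k$ variables in $S_t$. Evict a marked one if possible. Otherwise declare an *emergency* and evict one with $x_i\ge1/k$, which exists by (1).

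Let $Y_p$ count the variables of page $p$ that are ever marked. It is a sum of independent indicators with total mean at most $\beta M$, so $\mathbb E e^{Y_p}\le e^{2\beta M}$. By Jensen's inequality,

$$\mathbb E\max_pY_p\le\ln\sum_p\mathbb Ee^{Y_p}\le\ln n+2\beta M.$$

An emergency at time $t$ requires both of the following events.

- *At least $k$ variables in $S_t$ are unmarked.* These lie in $C=\{i\in S_t:\beta x_i<1\}$, so we may assume $d=|C|-k+1\ge1$. The number $R$ of marked variables in $C$ has mean at least $\beta d$, by (1). The event therefore has probability
$$\Pr[R\le d-1]\le2^{d-1}\,\mathbb E2^{-R}\le2^{d-1}e^{-\beta d/2}\le n^{-2}.$$
- *Either $p_t$ is new, or its preceding request $j$ has $\theta_j\le\beta\bar x_j$ or $\bar x_j\ge1/k$.* If $p_t$ is not new, this has probability at most $(\beta+k)\bar x_j$.

The two events are independent, because $x$ is deterministic and $j\notin S_t$. Summing over $t$, the expected number of emergencies is at most

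$$n^{-2}\bigl(n+(\beta+k)nM\bigr)\le1+\beta M.$$

The number of faults on $p$ is at most $1+Y_p$ plus the number of emergencies. So the expected maximum is at most $2+\ln n+3\beta M$. Part 2 completes the proof, since the optimum has at least one fault. $\blacksquare$

## 4. Matching lower bounds

We use the tournament of [1], but promote a third of each group instead of a single page. One construction then gives both lower bounds. The requests within a group are those of the classical lower bounds for paging [11].

**Theorem 3.** *Let $h=1+\lfloor\log_3(n/(k+1))\rfloor$. For min-max paging, every deterministic integral algorithm has ratio $\Omega(hk)$. Every randomized or fractional algorithm has ratio $\Omega(h\log k)$.*

Since $h\ge\frac12\log_{k+1}n$, this recovers both lower bounds of [1] up to constant factors. For $n\ge(k+1)^2$ we have $h\ge\frac12\log_3n$. In that range, Corollary 2 shows that the deterministic ratio is $\Theta(k\log n)$ and the fractional ratio is $\Theta(\log n\log k)$.

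**Proof.** Put $m=k+1$ and $r=\lfloor m/3\rfloor\ge m/5$. Take a complete ternary tree with $h$ levels, and give its leaves disjoint groups of $m$ pages. Each internal node forms its group by taking a uniformly random subset from each child's group. The three subset sizes are fixed, each is $\lfloor m/3\rfloor$ or $\lceil m/3\rceil$, and they sum to $m$.

Visit the nodes level by level, starting with the leaves at level $1$. At each node, issue a block of $N$ requests from its group.

- Against a deterministic integral algorithm, always request a missing page. The block causes $a=N$ faults.
- Otherwise, request independent uniform pages of the group. At least one unit of the group is always missing from the cache, so the block causes at least $a=N/m$ faults in expectation.

*Online cost.* After level $j$, each group at that level has accumulated at least $ja$ faults in expectation. Indeed, the subsets passed upward are uniform given the past. A parent therefore inherits, in expectation, a weighted average of its children's totals, and its own block adds at least $a$. Averaging over the root's group, the expected online cost is at least $ha/m$.

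*Offline cost.* In a block, let $D$ be the set of pages of the group that are not passed upward. Then $|D|\ge2r$. Load the whole group except one page of $D$, called the *hole*.

Whenever the hole is requested, move it as follows. Among the other pages of $D$, take as candidates the $r$ evicted least often in this block, breaking ties by index. Evict the candidate whose next request is latest.

Suppose the block has $W$ moves. When a page is chosen, at least $r$ pages have been evicted at least as often as it has: itself, and at least $r-1$ non-candidates. So no page is chosen more than $1+W/r$ times. Each page lies in at most $h$ groups, and in $D$ for only one of them. The offline cost is therefore at most

$$h+2+W_{\max}/r,$$

where $W_{\max}$ is the largest value of $W$ over all blocks.

After a move, the next move occurs exactly when all $r$ candidates have been requested. Hence $W\le1+N/r$ always. Letting $N\to\infty$, the deterministic ratio is at least

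$$\frac{hN/m}{N/r^2}=\frac{hr^2}{m}\ge\frac{hm}{25}.$$

For uniform requests, view each block as a prefix of an infinite random sequence. The gaps between moves are then independent coupon-collector times with mean $mH_r$, where $H_r=\sum_{j=1}^r1/j$. By the law of large numbers, $W/N\to1/(mH_r)$ almost surely. Since $W/N\le1$ and the number of blocks does not depend on $N$, we get $\mathbb EW_{\max}=(1+o(1))N/(mH_r)$. Letting $N\to\infty$, the ratio is at least

$$\frac{hN/m^2}{N/(rmH_r)}=\frac{hrH_r}{m}\ge\frac{hH_r}{5}=\Omega(h\log k).\qquad\blacksquare$$
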